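\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{announce}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{$\chi$-bounds, large cliques and asteroidal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A stable set $A$ in a graph is \emph{asteroidal} if, for every
  $a\in A$, the other vertices of $A$ stay connected to each other
  when $a$ and its neighbors are deleted. A graph is \emph{AT-free} if
  it has no asteroidal set of size three. We prove that AT-free graphs
  are polynomially $\chi$-bounded. More generally, for $k\geq 2$, a
  graph with clique number $\omega$ and no asteroidal set of size
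  $k+1$ can be colored with $\omega^{O(k\log k)}$ colors. The exponent
  is best possible up to a factor $O(\log k)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are finite and simple throughout. We write $\chi(G)$ for the
chromatic number of a graph $G$ and $\omega(G)$ for the size of its
largest clique. A hereditary class is \emph{$\chi$-bounded} if there is
a function $f$ such that $\chi(G)\leq f(\omega(G))$ for all its members,
and \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a
polynomial.

The study of such classes goes back to Gy\'arf\'as~\cite{Gya}. Esperet
asked whether the two notions coincide, and Bria\'nski, Davies and
Walczak~\cite{BDW} showed that they do not. The question must therefore
be examined class by class. Much of the effort has gone into classes
that exclude a forest as an induced subgraph. Polynomial bounds are known
when the excluded forest is a star forest or a double
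star~\cite{SSS23}, a $t$-broom~\cite{LSWY} or, by a recent theorem of
Nguyen~\cite{Ngu}, the path on five vertices.

Here we consider classes defined by excluding asteroidal sets. A stable
set $A$ of $G$ is \emph{asteroidal} if for every $a\in A$, the set
$A\sm\{a\}$ lies in a single component of $G\sm N[a]$, where $N[a]$
consists of $a$ and its neighbors. The \emph{asteroidal number} of $G$
is the largest size of such a set~\cite{KKM}, and $\A_k$ denotes the
class of graphs with asteroidal number at most $k$. The graphs of $\A_2$
are called \emph{AT-free}, for ``asteroidal triple-free''. Asteroidal
triples come from the theorem of Lekkerkerker and Boland~\cite{LB} that
the interval graphs are the chordal AT-free graphs. We refer
to~\cite{COS,BKKM,KM} for the structural and algorithmic theory.

The class $\A_k$ contains two quite different families. The first is
that of cocomparability graphs~\cite{GMT}, which are perfect by
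Dilworth's theorem. The second is that of graphs with no stable set of
size $k+1$, whose chromatic number is governed by Ramsey's theorem.
Furthermore, $\A_k$ is closed under substitution for $k\geq 2$, so the
two behaviors can be nested to any depth.

A graph of $\A_k$ cannot contain, as an induced subgraph, the star
$K_{1,k+1}$ with every edge subdivided once. This tree has radius two,
so $\A_k$ is $\chi$-bounded by a theorem of Kierstead and
Penrice~\cite{KP}. Their bound is not polynomial. The results
of~\cite{SSS23,LSWY,Ngu} do not apply, since every forest that they
exclude is AT-free. Neither does the theorem of Scott and
Seymour~\cite{SS5} on trees of radius two, which also excludes a complete
multipartite graph. As far as we know, no polynomial bound was known even
for AT-free graphs. We prove one for every $k$.

\begin{announce}{th:main}
  Let $k\geq 2$. Every graph $G$ with asteroidal number at most $k$
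  satisfies $\chi(G)\leq \omega(G)^{72k\log_2 k}$. In particular, every
  AT-free graph satisfies $\chi(G)\leq\omega(G)^{144}$.
\end{announce}

The exponent cannot be made smaller than $k/2+1$, see
Section~\ref{sec:chi}. The proof uses the following description of the
graph as seen from one of its maximal cliques.

\begin{announce}{th:struct}
  Let $G\in\A_k$ and let $Q$ be a maximal clique of $G$. Then
  $V(G)\sm Q$ has a partition into non-empty sets, called classes, and
  there is a partial order on the classes such that:
  \begin{enumerate}
  \item[(a)] if $T<T'$, then every vertex of $T$ is complete or
    anticomplete to $T'$, and if it is anticomplete to $T'$, then it is
    anticomplete to every class $T''>T'$;
  \item[(b)] two incomparable classes are complete or anticomplete to
    each other;
  \item[(c)] no $k+1$ classes are pairwise incomparable and pairwise
    anticomplete;
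  \item[(d)] every vertex of $Q$ is complete or anticomplete to every
    class;
  \item[(e)] if $G$ is connected, then every class is complete to some
    vertex.
  \end{enumerate}
\end{announce}

Our proof resembles the method that Pham and Trotignon~\cite{PT} used
for long-unichord-free graphs. They remove a well-structured induced
subgraph that intersects all maximal cliques, which lowers the clique
number, and they impose side constraints on this subgraph so that an
induction can go through. From Theorem~\ref{th:struct} we obtain a
subgraph that intersects all maximum cliques. Our side constraint is that
each remaining piece is anticomplete to a clique of nearly maximum size.

Removing such a subgraph $\omega$ times would only give a
quasi-polynomial bound, because the subgraph must itself be colored by
induction. The side constraint lets us do better. We cut the graph into
zones, each of which has few pairwise anticomplete cliques of nearly
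maximum size, and so is exhausted after a number of removals that depends
only on $k$. The outcome is one subgraph that intersects \emph{all
cliques of nearly maximum size}, at a cost only a constant times that of
a single removal.

Several other ingredients have precedents. The components of $G\sm N[v]$
are a standard tool for AT-free graphs, see~\cite{BKKM}.
Hagen~\cite{Hag} combined the theorems of Dilworth and Ramsey to split
hyperplanes of a cube complex into chains when there is no large facing
tuple, and Theorem~\ref{th:struct} is used in a similar way. Sorting the
parts of a decomposition by their clique number is an idea of Chudnovsky,
Penev, Scott and Trotignon~\cite{CPST}. Parts that are homogeneous from
one side only, as in~(a), appear in the work of Bourneuf and
Thomass\'e~\cite{BT} on twin-width. Our zones are in the spirit of the
templates of~\cite{KP}.

\subsection*{Outline of the paper}

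In Section~\ref{sec:tools}, we give the notation, two simple ways of
finding asteroidal sets, and the classical results that we need.

In Section~\ref{sec:stair}, we color staircases, which generalize the
graphs obtained by substitution from interval graphs.

In Section~\ref{sec:struct}, we prove the structure theorem and derive
from it a subgraph that intersects all maximum cliques.

In Section~\ref{sec:large}, we construct a subgraph that intersects all
large cliques.

In Section~\ref{sec:chi}, we deduce the polynomial bound and give the
lower bound on its degree.

Section~\ref{sec:open} lists some open questions.

\section{Asteroidal sets and classical tools}
\label{sec:tools}

For $X\subseteq V(G)$, we write $\chi(X)$ and $\omega(X)$ for the
parameters of the subgraph induced by $X$, and $N(X)$ for the set of
vertices outside $X$ that have a neighbor in $X$. Components are viewed
as sets of vertices. Two sets are \emph{complete} to each other if they
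are disjoint and all edges between them are present. They are
\emph{anticomplete} if they are disjoint and no edge joins them. We use
the same words for a vertex and a set. A vertex outside $X$ is
\emph{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$.

\subsection*{Finding asteroidal sets}

An asteroidal set of an induced subgraph of $G$ is asteroidal in $G$.
Hence $\A_k$ is hereditary.

\begin{lemma}
  \label{l:mixed}
  In a graph of $\A_k$, no vertex is mixed on $k+1$ pairwise
  anticomplete cliques.
\end{lemma}

\begin{proof}
  Suppose that $v$ is mixed on pairwise anticomplete cliques
  $Q_1,\dots,Q_{k+1}$. In each $Q_i$, choose a non-neighbor $a_i$ and a
  neighbor $b_i$ of $v$. For distinct $i,j,l$, the path $a_ib_ivb_ja_j$
  avoids $N[a_l]$. So $\{a_1,\dots,a_{k+1}\}$ is asteroidal, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{l:traces}
  Let $G\in\A_k$, let $K$ be a clique, and let $I$ be a stable set
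  disjoint from $K$. If the sets $N(q)\cap K$, for $q\in I$, are pairwise
  incomparable under inclusion, then $|I|\leq k$.
\end{lemma}

\begin{proof}
  Let $q\in I$. Every other vertex of $I$ has a neighbor in the clique
  $K\sm N(q)$. So $I\sm\{q\}$ lies in one component of $G\sm N[q]$, and
  $I$ is asteroidal.
\end{proof}

The next lemma was mentioned in the introduction and is not needed for
the main proof.

\begin{lemma}
  \label{l:subst}
  For $k\geq 2$, the class $\A_k$ is closed under substitution.
\end{lemma}

\begin{proof}
  Let $G$ be obtained by substituting $G_2$ for a vertex of $G_1$, set
  $M=V(G_2)$, and let $A$ be asteroidal in $G$. For $a\in M$ we have
  $N(M)\subseteq N(a)$, so every component of $G\sm N[a]$ is contained in
  $M$ or disjoint from $M$. If $|A\cap M|\geq 2$, it follows that
  $A\subseteq M$ and that $A$ is asteroidal in $G_2$. Otherwise,
  shrinking $M$ to one vertex turns $A$ into an asteroidal set of $G_1$
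  of the same size.
\end{proof}

\subsection*{Classical results}

We use the following well-known facts.

\begin{itemize}
\item A finite partial order with no antichain of size $r+1$ can be
  partitioned into at most $r$ chains (Dilworth~\cite{Dil}).
\item Every graph on at least $\binom{k+r-1}{k}$ vertices has a stable
  set of size $k+1$ or a clique of size $r$ (Erd\H os and
  Szekeres~\cite{ES}).
\item A finite family of intervals, no $r+1$ of which pairwise intersect,
  can be partitioned into at most $r$ families of pairwise disjoint
  intervals.
\item A digraph on $n$ vertices with all out-degrees at most $d$ has a
  set of at least $n/(2d+1)$ vertices that spans no arc. Indeed, its
  underlying graph is $2d$-degenerate, hence $(2d+1)$-colorable.
\end{itemize}

\subsection*{Parameters}

From now on, $k\geq 2$ is fixed. For a real number $x\geq 0$, let $g(x)$
be the supremum of $\chi(G)$ over all $G\in\A_k$ with $\omega(G)\leq x$.
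In particular $g(x)=0$ when $x<1$.

In Sections~\ref{sec:stair} to~\ref{sec:large}, we also fix an integer
$w\geq 2$, which serves as an upper bound on the clique number. We set
\[
  \eps=\frac1{4k+1},
\]
and for every integer $i\geq 0$,
\[
  m_i=\frac{(1-\eps)w}{2^i}
  \qquad\text{and}\qquad
  b_i=\binom{k+2^{i+2}-1}{k}.
\]
The sequence $(b_i)$ is increasing. Since $1-\eps=4k\eps\geq 1/2$, we
have
\begin{equation}
  \label{eq:basic}
  m_0=4k\eps w
  \qquad\text{and}\qquad
  2^{i+2}m_{i+1}\geq w .
\end{equation}
A clique is \emph{large} if it has more than $(1-2\eps)w$ vertices.
Numbers of colors will be measured in units of
\[
  \Phi=\sum_{i\geq 0}(i+1)\,2^{i+2}\,b_i\,g(m_i).
\]
This sum has finitely many non-zero terms, and it involves only values of
$g$ at arguments smaller than $w$. Note that $\Phi\geq 4g(m_0)$.

\section{A generalization of substitutions}
\label{sec:stair}

A \emph{staircase} in a graph is a sequence $(T_1,\dots,T_s)$ of
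disjoint sets of vertices with the following property. For every $a$ and
every $u\in T_a$, there is an index $r(u)\in\{a,\dots,s\}$ such that $u$
is complete to $T_b$ for $a<b\leq r(u)$ and anticomplete to $T_b$ for
$b>r(u)$. Nothing is assumed about the edges inside $T_a$.

If $r$ is constant on each $T_a$, then the staircase is obtained by
substituting graphs for the vertices of an interval graph. In general
$T_a$ is not a homogeneous set, and two of the sets can be linked through
a single vertex. We therefore cut each $T_a$ into layers, in such a way
that a layer reaches only as far as some clique of comparable size.

\begin{lemma}
  \label{l:stair}
  Let $G\in\A_k$ with $\omega(G)\leq w$, and let $j\geq 0$. If
  $(T_1,\dots,T_s)$ is a staircase in $G$ with $\omega(T_a)\leq m_j$ for
  all $a$, then
  \[
    \chi(T_1\cup\dots\cup T_s)\leq\sum_{i\geq j}2^{i+2}g(m_i).
  \]
\end{lemma}

\begin{proof}
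  For $u\in T_a$, set
  \[
    x(u)=\omega\bigl(\{u'\in T_a: r(u')\geq r(u)\}\bigr).
  \]
  Since $1\leq x(u)\leq m_j$, the set $T_a$ is partitioned by the layers
  \[
    Y_{a,i}=\{u\in T_a: m_{i+1}<x(u)\leq m_i\},\qquad i\geq j.
  \]
  Fix $i\geq j$. It is enough to color $\bigcup_a Y_{a,i}$ with
  $2^{i+2}g(m_i)$ colors. We consider only the indices $a$ for which
  $Y_{a,i}\neq\emptyset$.

  Let $u\in Y_{a,i}$ minimize $r(u)$. Then
  $\omega(Y_{a,i})\leq x(u)\leq m_i$, so $\chi(Y_{a,i})\leq g(m_i)$.

  Now let $v\in Y_{a,i}$ maximize $r(v)$, and let $J_a$ be the interval
  $[a,r(v)]$. Since $x(v)>m_{i+1}$, there is a clique $C_a\subseteq T_a$
  with more than $m_{i+1}$ vertices that is complete to $T_b$ whenever
  $a<b\leq r(v)$.

  Suppose $a<b$. If $J_a$ and $J_b$ intersect, then $b\in J_a$, so $C_a$
  is complete to $C_b$. If they are disjoint, then $Y_{a,i}$ is
  anticomplete to $Y_{b,i}$. By~\eqref{eq:basic}, the union of $2^{i+2}$
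  pairwise complete cliques $C_a$ would have more than $w$ vertices.
  Hence no $2^{i+2}$ of the intervals pairwise intersect, and they can be
  split into at most $2^{i+2}$ families of pairwise disjoint intervals.
  The layers corresponding to one family are pairwise anticomplete, so
  $g(m_i)$ colors suffice for their union.
\end{proof}

\section{Structure around a maximal clique}
\label{sec:struct}

\begin{theorem}
  \label{th:struct}
  Let $G\in\A_k$ and let $Q$ be a maximal clique of $G$. Then
  $V(G)\sm Q$ has a partition into non-empty sets, called classes, and
  there is a partial order on the classes such that:
  \begin{enumerate}
  \item[(a)] if $T<T'$, then every vertex of $T$ is complete or
    anticomplete to $T'$, and if it is anticomplete to $T'$, then it is
    anticomplete to every class $T''>T'$;
  \item[(b)] two incomparable classes are complete or anticomplete to
    each other;
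  \item[(c)] no $k+1$ classes are pairwise incomparable and pairwise
    anticomplete;
  \item[(d)] every vertex of $Q$ is complete or anticomplete to every
    class;
  \item[(e)] if $G$ is connected, then every class is complete to some
    vertex.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $v\notin Q$. As $Q$ is maximal, $Q\sm N(v)$ is a non-empty clique.
  Let $D(v)$ be the component of $G\sm N[v]$ that contains it. Put two
  vertices $u,v\notin Q$ in the same class when $D(u)=D(v)$, and write
  $D(T)$ for the set common to the vertices of a class $T$. Define
  $T\leq T'$ to mean $D(T)\subseteq D(T')$. This is a partial order.

  For $v\in T$, the set $D(T)$ is a component of $G\sm N[v]$, and it
  meets the clique $Q$. This gives the following.

  \medskip\noindent(1) \emph{Every class $T$ is anticomplete to $D(T)$
  and complete to $N(D(T))$. Moreover $Q\subseteq D(T)\cup N(D(T))$.}
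  \medskip

  Statement (d) follows from~(1). So does (e), because
  $N(D(T))\neq\emptyset$ when $G$ is connected.

  \medskip\noindent(2) \emph{Let $T,T'$ be classes with $T'\not\leq T$,
  and let $u\in T$. Then either $u$ is complete to $T'$, or $u\in D(T')$
  and $u$ is anticomplete to $T'$.}
  \medskip

  The set $D(T')$ is connected and is not contained in $D(T)$. It meets
  $Q$, so by~(1) it meets $D(T)\cup N(D(T))$. Hence it contains a vertex
  of $N(D(T))$, and by~(1) this vertex is adjacent to $u$. So
  $u\in D(T')\cup N(D(T'))$, and we conclude by applying~(1) to $T'$.
  This proves~(2).

  \medskip

  Suppose $T<T'$ and $u\in T$. By~(2), $u$ is complete or anticomplete to
  $T'$. In the second case $u\in D(T')\subseteq D(T'')$ for every
  $T''>T'$, so $u$ is anticomplete to $T''$ by~(1). This proves~(a).

  Suppose that $T$ and $T'$ are incomparable, so that (2) applies in both
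  directions. If they are not complete to each other, then some $u\in T$
  is anticomplete to $T'$. Then no vertex of $T'$ is complete to $T$, so
  $T'\subseteq D(T)$ and the two classes are anticomplete. By symmetry
  $T\subseteq D(T')$. This proves~(b).

  Finally, let $T_1,\dots,T_r$ be pairwise incomparable and pairwise
  anticomplete, and pick $u_i\in T_i$ for each $i$. We have just seen
  that $u_i\in D(T_l)=D(u_l)$ whenever $i\neq l$. So $\{u_1,\dots,u_r\}$
  is asteroidal, and $r\leq k$. This proves~(c).
\end{proof}

By (a), every chain of classes, listed in increasing order, is a
staircase. We now use this to find a subgraph that intersects all maximum
cliques and satisfies the side constraint described in the introduction.

\begin{theorem}
  \label{th:peel}
  Let $G\in\A_k$ with $m_0<\omega(G)\leq w$. Then $V(G)$ can be
  partitioned into a set $H$ and a (possibly empty) family $\mathcal W$
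  of pairwise anticomplete sets such that:
  \begin{itemize}
  \item $\chi(H)\leq\Phi$;
  \item every set of $\mathcal W$ is anticomplete to some large clique of
    $G$;
  \item if $G$ is connected, then $H$ intersects every maximum clique of
    $G$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{th:struct} to a maximum clique $Q$. Call a class $T$
  \emph{heavy} if $\omega(T)>m_0$, and \emph{light} otherwise. Let $L$ be
  the union of the light classes.

  \medskip\noindent(1) \emph{$\chi(L)\leq\Phi-4g(m_0)$.}
  \medskip

  For $j\geq 0$, let $\mathcal T_j$ be the set of classes $T$ with
  $m_{j+1}<\omega(T)\leq m_j$. Every light class is in exactly one
  $\mathcal T_j$. Consider an antichain in $\mathcal T_j$. By (b), any
  two of its members are complete or anticomplete to each other. By (c),
  no $k+1$ of them are pairwise anticomplete. By~\eqref{eq:basic}, no
  $2^{j+2}$ of them are pairwise complete. By the theorem of Erd\H os and
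  Szekeres, the antichain has at most $b_j-1$ members.

  By Dilworth's theorem, $\mathcal T_j$ is the union of at most $b_j-1$
  chains, and each of them is a staircase. Lemma~\ref{l:stair} now gives
  \[
    \chi(L)\leq\sum_{j\geq 0}(b_j-1)\sum_{i\geq j}2^{i+2}g(m_i)
    \leq\sum_{i\geq 0}(i+1)(b_i-1)2^{i+2}g(m_i)
    \leq\Phi-4g(m_0).
  \]
  This proves~(1).

  \medskip

  A clique that is complete to a heavy class has fewer than
  $w-m_0=\eps w$ vertices. In particular, two heavy classes are never
  complete to each other. By (b) and (c), incomparable heavy classes are
  anticomplete, and an antichain of heavy classes has at most $k$
  members.

  For a heavy class $T$, let $W(T)$ be the set of vertices of $T$ that
  have no neighbor in any heavy class $T'>T$. The sets $W(T)$ are
  pairwise anticomplete. Let $\mathcal W$ be the family of those that are
  non-empty, and let $B$ be the union of the sets $T\sm W(T)$ over all
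  heavy classes $T$.

  \medskip\noindent(2) \emph{$\omega(B)\leq m_0$.}
  \medskip

  Let $K\subseteq B$ be a non-empty clique. The heavy classes that meet
  $K$ are pairwise comparable. Let $T$ be the greatest of them. Every
  vertex of $K\sm T$ has a neighbor in $T$, so it is complete to $T$ by
  (a). Hence $|K\sm T|<\eps w$.

  Let $T_1,\dots,T_r$ be the minimal elements among the heavy classes
  strictly greater than $T$. They form an antichain, so $r\leq k$. A
  vertex $u\in K\cap T$ has a neighbor in a heavy class $T'>T$, and
  $T'\geq T_a$ for some $a$. By (a), $u$ is complete to $T_a$. Hence
  $|K\cap T|\leq k\eps w$. Altogether $|K|\leq(k+1)\eps w\leq m_0$,
  by~\eqref{eq:basic}. This proves~(2).

  \medskip

  Set $H=Q\cup L\cup B$. The clique $Q$ is the union of two cliques of
  size at most $\lceil w/2\rceil\leq 2w/3\leq m_0$, so
  $\chi(Q)\leq 2g(m_0)$. With (1) and (2), this gives $\chi(H)\leq\Phi$.

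  Let $T$ be heavy. Fewer than $\eps w$ vertices of $Q$ are complete to
  $T$, and by (d) the others are anticomplete to $T$. Since
  $|Q|>(1-\eps)w$, these others form a large clique anticomplete to
  $W(T)$.

  Finally, suppose that $G$ is connected. A clique disjoint from $H$ lies
  in a single set $W(T)$. By (e), it can be extended by a vertex, so it
  is not maximum.
\end{proof}

\section{Intersecting all large cliques}
\label{sec:large}

Let $\nu(G)$ be the largest number of pairwise anticomplete large cliques
in $G$. The side constraint of Theorem~\ref{th:peel} shows that each
removal decreases $\nu$ in every remaining piece.

\begin{lemma}
  \label{l:few}
  If $G\in\A_k$ and $\omega(G)\leq w$, then
  $\chi(G)\leq(\nu(G)+1)\Phi$.
\end{lemma}

\begin{proof}
  We use induction on $\nu(G)$. If $\omega(G)\leq m_0$, which is the case
  when $\nu(G)=0$, then $\chi(G)\leq g(m_0)\leq\Phi$. Otherwise, take $H$
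  and $\mathcal W$ as in Theorem~\ref{th:peel}. Each $W\in\mathcal W$ is
  anticomplete to a large clique, so $\nu(G[W])\leq\nu(G)-1$. By
  induction $\chi(W)\leq\nu(G)\Phi$. The sets of $\mathcal W$ are
  pairwise anticomplete and $\chi(H)\leq\Phi$, so the result follows.
\end{proof}

It remains to cut an arbitrary graph into zones where $\nu$ is bounded.
For the rest of this section, let $G\in\A_k$ with $\omega(G)\leq w$. Let
$Q_1,\dots,Q_n$ be pairwise anticomplete large cliques of $G$, where
$n=\nu(G)$, and pick $q_i\in Q_i$ for each $i$.

Let $\Lambda$ be the set of vertices adjacent to more than $k(2k-1)$ of
the vertices $q_1,\dots,q_n$. A vertex of $Q_i$ is adjacent to at most
one of them, so $\Lambda$ is disjoint from every $Q_i$.

\begin{lemma}
  \label{l:lambda}
  $\omega(\Lambda)\leq m_0$.
\end{lemma}

\begin{proof}
  Let $K\subseteq\Lambda$ be a clique, and set $S_i=N(q_i)\cap K$. Order
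  the indices by putting $i$ below $j$ when $S_i\subsetneq S_j$, or when
  $S_i=S_j$ and $i<j$. By Lemma~\ref{l:traces}, this partial order has no
  antichain of size $k+1$. By Dilworth's theorem, it is the union of at
  most $k$ chains.

  For such a chain $C$, let $K_C$ be the set of vertices of $K$ that
  belong to $S_i$ for at least $2k$ indices $i\in C$. By the definition
  of $\Lambda$, every vertex of $K$ is in some $K_C$.

  Suppose $K_C\neq\emptyset$, and let $C'$ consist of the $2k$ greatest
  elements of $C$. The sets $S_i$ are nested along $C$, so
  $K_C\subseteq S_i$ for all $i\in C'$. Thus each vertex of $K_C$ has a
  neighbor in each of the $2k$ cliques $Q_i$, $i\in C'$. By
  Lemma~\ref{l:mixed}, it is complete to at least $k$ of them. By
  averaging, one of these cliques is complete to at least half of the
  vertices of $K_C$. That clique is large, so $|K_C|/2<2\eps w$.

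  Summing over the chains gives $|K|\leq 4k\eps w=m_0$.
\end{proof}

Say that a vertex \emph{touches} $Q_i$ if it belongs to $Q_i$ or has a
neighbor in $Q_i$. The \emph{zone} $Z_i$ is the set of vertices outside
$\Lambda$ that touch $Q_i$. So $Q_i\subseteq Z_i$, and zones may overlap.

Let $\Gamma$ be the graph on $\{1,\dots,n\}$ in which two distinct
indices $i,j$ are adjacent when $Z_i$ and $Z_j$ are not anticomplete,
that is, when they intersect or are joined by an edge.

\begin{lemma}
  \label{l:degree}
  The maximum degree of $\Gamma$ is at most $8k^3-2$.
\end{lemma}

\begin{proof}
  A vertex of some $Q_i$ touches only that clique. Any other vertex
  outside $\Lambda$ is complete to at most $k(2k-1)$ of the cliques, and
  by Lemma~\ref{l:mixed} it is mixed on at most $k$ of them. So every
  vertex outside $\Lambda$ touches at most $2k^2$ of the cliques.

  Fix $i$, and let $J$ be the set of its neighbors in $\Gamma$. For each
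  $j\in J$, choose $u_j\in Z_i$ and $v_j\in Z_j$ that are equal or
  adjacent. Define a digraph on $J$ with an arc from $j$ to $l\neq j$
  whenever $u_j$ or $v_j$ touches $Q_l$. Together, $u_j$ and $v_j$ touch
  at most $4k^2$ cliques, two of which are $Q_i$ and $Q_j$. So all
  out-degrees are at most $4k^2-2$, and some $J'\subseteq J$ with
  $|J'|\geq|J|/(8k^2-3)$ spans no arc.

  For $l\in J'$, consider the set
  \[
    Q_i\ \cup\bigcup_{j\in J'\sm\{l\}}\bigl(\{u_j,v_j\}\cup Q_j\bigr).
  \]
  It is connected, and it contains $q_j$ for all $j\in J'\sm\{l\}$. None
  of its vertices touches $Q_l$, so it avoids $N[q_l]$. Hence
  $\{q_j:j\in J'\}$ is asteroidal. It follows that $|J'|\leq k$, and so
  $|J|\leq k(8k^2-3)\leq 8k^3-2$.
\end{proof}

\begin{lemma}
  \label{l:zone}
  For every $i$, we have $\chi(Z_i)\leq 8k^3\Phi$.
\end{lemma}

\begin{proof}
  Let $J$ consist of $i$ and its neighbors in $\Gamma$. By
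  Lemma~\ref{l:degree}, $|J|\leq 8k^3-1$. For $j\notin J$, the zone $Z_i$
  is anticomplete to $Z_j$, and hence to $Q_j$. So any family of pairwise
  anticomplete large cliques in $Z_i$ can be extended by the $n-|J|$
  cliques $Q_j$, $j\notin J$. Since $n=\nu(G)$, this gives
  $\nu(G[Z_i])\leq|J|\leq 8k^3-1$. We conclude by Lemma~\ref{l:few}.
\end{proof}

\begin{theorem}
  \label{th:large}
  Every $G\in\A_k$ with $\omega(G)\leq w$ has a set $H$ of vertices that
  intersects all large cliques and satisfies
  $\chi(H)\leq(64k^6+1)\Phi$.
\end{theorem}

\begin{proof}
  Set $H=\Lambda\cup Z_1\cup\dots\cup Z_n$. A vertex outside $H$ touches
  no $Q_i$. So a large clique disjoint from $H$ would be anticomplete to
  $Q_1,\dots,Q_n$, which contradicts $n=\nu(G)$.

  By Lemma~\ref{l:degree}, $\Gamma$ has a proper coloring with $8k^3$
  colors. Zones whose indices have the same color are pairwise
  anticomplete, so by Lemma~\ref{l:zone} their union can be colored with
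  $8k^3\Phi$ colors. Hence $\chi(Z_1\cup\dots\cup Z_n)\leq 64k^6\Phi$.
  By Lemma~\ref{l:lambda}, $\chi(\Lambda)\leq g(m_0)\leq\Phi$.
\end{proof}

\section{$\chi$-bounding graphs of bounded asteroidal number}
\label{sec:chi}

\begin{theorem}
  \label{th:main}
  Let $k\geq 2$. Every graph $G$ with asteroidal number at most $k$
  satisfies $\chi(G)\leq \omega(G)^{72k\log_2 k}$. In particular, every
  AT-free graph satisfies $\chi(G)\leq\omega(G)^{144}$.
\end{theorem}

\begin{proof}
  Set $p=72k\log_2k$. We prove by induction that $g(w)\leq w^p$ for every
  integer $w\geq 0$. This is clear for $w\leq 1$, so let $w\geq 2$. For
  every $i\geq 0$ we have $m_i<w$, so the induction hypothesis gives
  \[
    g(m_i)=g(\lfloor m_i\rfloor)\leq m_i^p=2^{-ip}m_0^p .
  \]

  We first estimate $\Phi$. For $i=0$, the coefficient of $g(m_i)$ is
  $4\binom{k+3}{3}$, which is at most $5k^3$ since $k\geq 2$. For
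  $i\geq 1$, we have $b_i\leq 2^{k(i+2)}\leq 2^{3ki}$ and
  $(i+1)2^{i+2}\leq 2^{4i}$, so the coefficient is at most
  $2^{(3k+4)i}$. As $p\geq 3k+5$,
  \[
    \Phi\leq\Bigl(5k^3+\sum_{i\geq 1}2^{-i}\Bigr)m_0^p\leq 6k^3m_0^p .
  \]

  Let $G\in\A_k$ with $\omega(G)\leq w$, and take $H$ as in
  Theorem~\ref{th:large}. The graph $G\sm H$ has no large clique, so
  $\chi(G\sm H)\leq g(m_0)\leq\Phi$. Using $k^9\geq 512$, we obtain
  \[
    \chi(G)\leq(64k^6+2)\Phi\leq 390k^9m_0^p\leq k^{18}m_0^p .
  \]
  Finally $m_0=w/(1+\frac1{4k})$ and $(1+\frac1{4k})^{4k}\geq 2$, so
  \[
    m_0^p\leq 2^{-p/(4k)}w^p=k^{-18}w^p .
  \]
  Hence $\chi(G)\leq w^p$.
\end{proof}

The degree of the polynomial must grow at least linearly with $k$. By a
theorem of Spencer~\cite{Spe}, for every $k\geq 2$ there is a constant
$c_k>0$ such that, for all sufficiently large $w$, some graph on at least
$c_k(w/\log w)^{k/2+1}$ vertices has no stable set of size $k+1$ and no
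clique of size $w+1$. This graph belongs to $\A_k$, and its chromatic
number is at least its number of vertices divided by $k$. So no bound of
the form $O(\omega^d)$ with $d<k/2+1$ holds in $\A_k$, and the exponent
in Theorem~\ref{th:main} is optimal up to a factor $O(\log k)$.

\section{Open questions}
\label{sec:open}

\subsection*{The degree of the polynomial}

For AT-free graphs, the best exponent lies between $2$ and $144$. We made
no attempt to optimize the constants. Is a quadratic bound true? By the
method of~\cite{PT}, it would be enough to show that every AT-free graph
has a perfect induced subgraph that intersects all its maximum cliques.

For general $k$, the factor $\log k$ arises because Lemma~\ref{l:lambda}
forces $\eps$ to be of order $1/k$, while each round multiplies the
number of colors by a polynomial in $k$. Does $\A_k$ have a
$\chi$-bounding polynomial of degree $O(k)$?

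\subsection*{Subdivided stars}

Theorem~\ref{th:main} does not settle the case of graphs that merely
exclude a subdivided star as an induced subgraph. The asteroidal sets
found in Section~\ref{sec:large} are all certified by short paths, but
those in Theorem~\ref{th:struct}(c) may need long ones. Is there a
polynomial bound when only asteroidal sets certified by paths of bounded
length are excluded?

\subsection*{Algorithms}

Our proof chooses maximum cliques and a maximum family of pairwise
anticomplete large cliques, so it does not directly give an efficient
algorithm. For fixed $k$, can a graph $G\in\A_k$ be colored with
$\omega(G)^{O(k\log k)}$ colors in polynomial time?

\end{document}
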